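\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\Aff}{(\mathbf{Aff})}
\newcommand{\Affinf}{(\mathbf{Aff}^{\infty})}

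\title{The tame Deligne--Simpson problem via elliptic Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Crawley-Boevey's root condition is necessary in the tame Deligne--Simpson problem. Middle convolution and a computation in the root lattice leave two families of conjugacy classes to be excluded. For both, a solution pulls back to an equivariant logarithmic connection on an elliptic curve. An eigenvector of an elliptic Dunkl operator shows that this connection is reducible unless its bundle belongs to a finite list, and a count of parameters disposes of the list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathcal{C}=(C_1,\ldots,C_k)$ be conjugacy classes of $\GL_n(\CC)$. When can one pick $A_j\in C_j$ in such a way that
\begin{itemize}
\item the product $A_1\cdots A_k$ is the identity, and
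\item the only subspaces invariant under all the $A_j$ are $0$ and $\CC^n$?
\end{itemize}
A tuple with the first property is a \emph{solution}, and it is \emph{irreducible} if it also has the second. The question is the Deligne--Simpson problem; see \cite{Si91} and \cite{Ko04} for its early history. Crawley-Boevey \cite{CB04} conjectured an answer in terms of a Kac--Moody root system, and proved with Shaw \cite{CBS} that his condition is sufficient.

We know of three proofs that it is necessary. Shu \cite{Shu} combines nonabelian Hodge theory with a nonexistence theorem of Kostov, the connectedness of generic character varieties and the normality of multiplicative quiver varieties. Crawley-Boevey and Hubery \cite{CBH25} study connections on weighted projective lines of tubular and extended tubular type, using perpendicular categories and results from the additive version of the problem \cite{CB01}. Hennecart's short proof \cite{He} starts from a general description of the dimension vectors of simple objects in 2-Calabi--Yau categories, due to Davison, Hennecart and Schlegel Mejia (see \cite[Lemma 3.3]{He}). That description rests in turn on Davison's local neighbourhood theorem and on the additive theorem.

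This article gives a proof that needs none of these results. We use four basic facts about simple modules from \cite{CBS} and Atiyah's classification of vector bundles on an elliptic curve. The rest is textbook material on root systems and curves. We first recall the statement.

\subsection{Quiver description of conjugacy classes}\label{ss-quiver}

Let $\prod_{i=0}^{\nu_j}(t-\xi_{j,i})$ be the minimal polynomial of $A_j\in C_j$. Let $Q$ be the star-shaped quiver with legs
$$
\star=[j,0]\longrightarrow[j,1]\longrightarrow\cdots\longrightarrow[j,\nu_j],\qquad 1\le j\le k,
$$
and let $Q_0$ be its vertex set. Define $\bd\in\ZZ^{Q_0}$ and $\bq\in(\CC^{\ast})^{Q_0}$ by
\begin{equation}\label{eq-data}
d_\star=n,\qquad d_{[j,i]}=\rk\prod_{i'<i}(A_j-\xi_{j,i'}),\qquad q_\star=\prod_{j}\xi_{j,0},\qquad q_{[j,i]}=\frac{\xi_{j,i}}{\xi_{j,i-1}}\qquad(i\ge1).
\end{equation}
The lattice $\ZZ^{Q_0}$ has a standard basis $(e_v)$ and a symmetric bilinear form, for which $(e_v,e_v)=2$, $(e_u,e_v)=-1$ if $u$ and $v$ are adjacent, and $(e_u,e_v)=0$ otherwise. For $\bb\in\ZZ^{Q_0}$, put
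$$
p(\bb)=1-\tfrac12(\bb,\bb),\qquad \bq^{\bb}=\prod_vq_v^{b_v},\qquad b^{\ast}_{j,i}=b_{[j,i]}-b_{[j,i+1]}\quad(0\le i\le\nu_j),
$$
where $b_{[j,\nu_j+1]}=0$. Expanding the definitions gives
\begin{equation}\label{eq-star}
\bq^{\bb}=\prod_{j,i}\xi_{j,i}^{\,b^{\ast}_{j,i}},\qquad
(\bb,\bb)=(2-k)b_\star^2+\sum_{j,i}(b^{\ast}_{j,i})^2,\qquad
(\bb,e_{[j,i]})=b^{\ast}_{j,i}-b^{\ast}_{j,i-1}\quad(i\ge1).
\end{equation}
We write $\bb<\bc$ if $\bb\ne\bc$ and $b_v\le c_v$ for all $v$.

\subsection{Crawley-Boevey's conjecture}

The Weyl group is generated by the reflections $s_v(\bb)=\bb-(\bb,e_v)e_v$. Up to sign, the \emph{roots} are the Weyl group translates of the $e_v$ and of those $\bb>0$ which have connected support and satisfy $(\bb,e_v)\le0$ for all $v$. Let $R^+$ be the set of roots $\bb>0$, and recall that $s_v$ permutes $R^+\setminus\{e_v\}$. Let $R^+_{\bq}=\{\bb\in R^+\mid\bq^{\bb}=1\}$. Finally, let $\Sigma_{\bq}$ be the set of $\bd\in R^+_{\bq}$ such that
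$$
p(\bd)>\sum_{s=1}^rp(\bd^{(s)})\quad\text{whenever}\quad\bd=\sum_{s=1}^r\bd^{(s)},\quad r\ge2,\quad\bd^{(s)}\in R^+_{\bq}.
$$
The conjecture \cite[Conjecture 1.4]{CB04} says that $\mathcal{C}$ admits an irreducible solution exactly when $\bd\in\Sigma_{\bq}$. We prove its necessity part, with no restriction on the conjugacy classes.

\begin{ThmA}\label{ThmA}
Let $Q$, $\bq$ and $\bd$ be attached to $\mathcal{C}$ as in \S\ref{ss-quiver}. If $\mathcal{C}$ admits an irreducible solution, then $\bd\in\Sigma_{\bq}$.
\end{ThmA}

\begin{Rem}
The theorem is extended to nonzero stability parameters in \cite{Shu} and to arbitrary quivers in \cite{CBH25}. We do not treat these extensions.
\end{Rem}

\subsection{Strategy of the proof}

A counterexample can be moved by reflections into one of two families, called $\Aff$ and $\Affinf$ in \cite{Shu}. This reduction is due to Crawley-Boevey \cite[\S8]{CB01} in the additive setting; for the multiplicative setting, see Schedler--Tirelli \cite[Corollary 6.18]{ST}. We include a short proof for star-shaped quivers. It combines an identity going back to Kac \cite{Kac80} with a Hodge index argument, modelled on Saint-Donat's study of $2$-connected divisors on K3 surfaces \cite{SD}.

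In both families, the sphere with its $k$ marked points can be taken to be the quotient of an elliptic curve by a cyclic group $G$. A solution then becomes a $G$-equivariant bundle $E$ with a logarithmic connection. Up to a term of rank at most one, the residues lie in the group algebra of $G$. We exclude the two families together, in two steps.
\begin{itemize}
\item[(1)] Let $V$ be a stable bundle of the same slope as $E$ which is not fixed by any $g\ne1$ in $G$. If $\Hom(V,E)\ne0$, then a Dunkl operator acts on this space or on $\Hom(E,V)$, and an eigenvector makes the connection reducible. Hence only finitely many bundles $E$ arise from irreducible solutions.
\item[(2)] The irreducible connections on one bundle depend on at most $2p(\bd)-1$ parameters. Irreducible solutions, if there are any, depend on at least $2p(\bd)$.
\end{itemize}

Elliptic Dunkl operators were introduced by Buchstaber--Felder--Veselov \cite{BFV}. We use the version of Etingof--Ma \cite{EM}, with their line bundle replaced by a stable bundle. They used these operators to construct modules over generalised double affine Hecke algebras, whose structure in rank one \cite{EOR} is closely related to the family $\Aff$. The same elliptic quotients underlie Groechenig's description of Hilbert schemes as moduli of Higgs bundles \cite{Gr}.

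The closest earlier proof is that of \cite{CBH25}, which also studies a connection through its underlying bundle. Our handling of the rank one term follows the pattern of the classical proof that two matrices with a commutator of rank one have a common invariant subspace, and of the trace argument in \cite[\S6]{CBH18}. What is new is the use of steps (1) and (2) in place of an analysis of the possible bundles.

\section{The proof}

We collect the ingredients in \S\S\ref{ss-CBS}--\ref{ss-steps} and deduce Theorem \ref{ThmA} in \S\ref{ss-proof}. The three propositions stated in \S\ref{ss-steps} are proved in \S\ref{sec-steps}.

\subsection{The results of Crawley-Boevey and Shaw}\label{ss-CBS}

Let $Q$ be any star-shaped quiver. Call a pair $(\bq,\bd)$ \emph{realisable} if the multiplicative preprojective algebra $\Lambda^{\bq^{-1}}$ of \cite{CBS} has a simple module of dimension vector $\bd$. (The inverse only reconciles \eqref{eq-data} with the conventions there.) This notion does not depend on the orientation or on the numbering of the legs \cite[Theorem 1.4]{CBS}. It is also unaffected by deleting vertices at which $\bd$ vanishes.

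\begin{Thm}[\cite{CBS}]\label{Thm-CBS}
\leavevmode
\begin{itemize}
\item[(i)] The pair attached to $\mathcal{C}$ is realisable if and only if $\mathcal{C}$ admits an irreducible solution.
\end{itemize}
For every realisable pair $(\bq,\bd)$ and every vertex $v$, the following hold.
\begin{itemize}
\item[(ii)] We have $\bd\in R^+_{\bq}$.
\item[(iii)] If $q_v\ne1$, then $(u_v\bq,s_v\bd)$ is realisable, where $u_v\bq$ is defined by $(u_v\bq)^{\bb}=\bq^{s_v\bb}$ for all $\bb$.
\item[(iv)] If $q_v=1$ and $\bd\ne e_v$, then $(\bd,e_v)\le0$.
\end{itemize}
\end{Thm}

In the numbering of \cite{CBS}, part (i) is Lemma 8.3, part (ii) is Lemma 1.5 with Theorem 1.8, and part (iii) is middle convolution, Theorem 1.7. Part (iv) is the formula for $\dim\operatorname{Ext}^1$ in Theorem 1.6, applied to the given simple module and the simple module of dimension $e_v$.

\subsection{Reduction to two families}

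A connected graph with a strictly positive vector in the radical of its form is an affine Dynkin diagram, and the radical is spanned by the minimal positive imaginary root $\bdelta$ \cite[Chapter 4]{Kac90}. The star-shaped affine diagrams are $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$. Let $w_j$ be the number of vertices on the $j$-th leg of such a diagram, including $\star$. Then, respectively,
$$
(w_1,\ldots,w_k)=(2,2,2,2),\quad(3,3,3),\quad(4,4,2),\quad(6,3,2).
$$
Put $w=w_1$. We have $\delta_\star=w$, $\delta^{\ast}_{j,i}=w/w_j$ and $\sum_j(1-1/w_j)=2$. In particular, $\delta_v=1$ only if $v$ is the end of a leg with $w_j=w$.

\begin{Prop}\label{Prop-red}
If Theorem \ref{ThmA} is false, then there is a realisable pair $(\bq,\bd)$ of one of the following types.
\begin{itemize}
\item[$\Aff$] $Q$ is affine, $\bd=m\bdelta$, and $\bq^{\bdelta}$ is a root of unity of order $l<m$.
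\item[$\Affinf$] $Q$ is an affine diagram whose first leg is prolonged by one vertex $\infty=[1,w]$, $\bd=m\bdelta+e_\infty$ with $m\ge2$, and $\bq^{\bdelta}=q_\infty=1$. In this case we put $l=1$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1: the fundamental region.} By Theorem \ref{Thm-CBS} (i), there is a realisable pair with $\bd\notin\Sigma_{\bq}$. Take one with $\sum_vd_v$ minimal. By (ii), there is a decomposition $\bd=\sum_{s=1}^r\bd^{(s)}$ with $r\ge2$, $\bd^{(s)}\in R^+_{\bq}$ and $p(\bd)\le\sum_sp(\bd^{(s)})$.

Suppose that $(\bd,e_v)>0$. Then $q_v\ne1$ by (iv), so no $\bd^{(s)}$ equals $e_v$. Applying $s_v$ to the decomposition and using (iii), we get a smaller counterexample. Therefore
$$
\kappa_v:=-(\bd,e_v)\ge0\quad\text{for all }v.
$$
By \eqref{eq-star}, this gives $d^{\ast}_{j,0}\ge\cdots\ge d^{\ast}_{j,\nu_j}=d_{[j,\nu_j]}\ge0$. So $\bd$ decreases strictly along each leg until it reaches zero, and its support is a star containing $\star$. Replace $Q$ by this support, discarding any leg reduced to $\star$.

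For $0<\bb<\bd$, put $\Delta(\bb)=-(\bb,\bd-\bb)$ and $t_v=b_v/d_v\in[0,1]$. Expanding both sides verifies Kac's identity
\begin{equation}\label{eq-Kac}
\Delta(\bb)=\sum_{v}\kappa_vd_vt_v(1-t_v)+\sum_{u\to v}d_ud_v(t_u-t_v)^2,
\end{equation}
in which every term is nonnegative. On the other hand,
$$
\sum_{s=1}^r\Delta(\bd^{(s)})=2r-2+2p(\bd)-2\sum_{s=1}^rp(\bd^{(s)})<2r.
$$
So there is a vector $0<\bb<\bd$ with $\bq^{\bb}=1$ and $\Delta(\bb)\le1$.

Suppose that all $\kappa_v$ vanish. Then $Q$ is affine and $\bd=m\bdelta$. The number $\Delta(\bb)=(\bb,\bb)$ is even, hence zero, and \eqref{eq-Kac} gives $\bb=m'\bdelta$ with $0<m'<m$. This is type $\Aff$.

From now on, assume that some $\kappa_v$ is nonzero. Then \eqref{eq-Kac} shows that
\begin{equation}\label{eq-conn}
\Delta(\bb')\ge1\quad\text{for all }0<\bb'<\bd.
\end{equation}

\emph{Step 2: an isotropic vector.} Put $\bc=\bd-\bb$, so that $(\bb,\bc)=-1$ and $\bq^{\bc}=1$. The even number $(\bb,\bb)=(\bb,\bd)+1$ is at most $1$, hence at most $0$. The same holds for $(\bc,\bc)$. The vector $c_\star\bb-b_\star\bc$ vanishes at $\star$, so its square is nonnegative by \eqref{eq-star}:
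$$
c_\star^2(\bb,\bb)+b_\star^2(\bc,\bc)+2b_\star c_\star\ge0.
$$
As $b_\star+c_\star>0$, this is impossible if $(\bb,\bb)$ and $(\bc,\bc)$ are both at most $-2$. Exchanging $\bb$ and $\bc$ if necessary, we obtain
\begin{equation}\label{eq-b}
0<\bb<\bd,\qquad\bq^{\bb}=1,\qquad(\bb,\bb)=0,\qquad(\bb,\bd)=-1.
\end{equation}

Suppose that $(\bb,e_v)>0$ for some $v$. Then $0<\bb-e_v<\bd$, and \eqref{eq-conn} gives
$$
1\le\Delta(\bb-e_v)=3-\kappa_v-2(\bb,e_v).
$$
Thus $\kappa_v=0$ and $(\bb,e_v)=1$, which means that $s_v\bd=\bd$ and $s_v\bb=\bb-e_v$. The pair $(u_v\bq,\bd)$ is realisable: this follows from (iii) if $q_v\ne1$, and otherwise $u_v\bq=\bq$. Replacing $(\bq,\bb)$ by $(u_v\bq,s_v\bb)$ preserves \eqref{eq-b} and decreases $\bb$. We may therefore assume that $(\bb,e_v)\le0$ for all $v$.

\emph{Step 3: the shape of $\bd$.} As in Step 1, the support $Q'$ of $\bb$ is a star containing $\star$. Since $(\bb,\bb)=0$, we have $(\bb,e_v)=0$ for every $v$ in $Q'$. So $Q'$ is affine, and $\bb=\bdelta$ because $(\bb,\bd)=-1$. We compute $-(\bdelta,\bd)$ in two ways:
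\begin{equation}\label{eq-two}
1=\sum_{\substack{v\in Q',\ u\notin Q'\\ u,v\text{ adjacent}}}\delta_vd_u,\qquad\qquad1=\sum_{v\in Q'}\delta_v\kappa_v.
\end{equation}
By the first equality, exactly one edge leaves $Q'$, and for this edge $\delta_v=d_u=1$. Renumber the legs so that it joins $[1,w-1]$ to $\infty=[1,w]$. As $d_\infty=1$ and $\bd$ decreases strictly, $\infty$ is the only vertex outside $Q'$.

By the second equality, there is exactly one vertex $v_0$ of $Q'$ with $\kappa_{v_0}\ne0$, and $\delta_{v_0}=\kappa_{v_0}=1$. Since $k\ge3$, some leg $j\ne1$ avoids $v_0$. Along this leg $d^{\ast}_{j,i}$ is constant, so $w_j$ divides $d_\star$. If the first leg also avoided $v_0$, we would have $d^{\ast}_{1,0}=\cdots=d^{\ast}_{1,w-1}$ and $d^{\ast}_{1,w}=1$, whence $d_\star\equiv1\pmod w$. This is impossible, because $w_j\ge2$ divides $w$.

Hence $v_0=[1,w-1]$. The sequence $(d^{\ast}_{1,i})_i$ is therefore $(m,\ldots,m,m-1,1)$ for some $m\ge2$, and $d_\star=mw$. On the other legs, $d^{\ast}_{j,i}=mw/w_j$. Thus $\bd=m\bdelta+e_\infty$. Finally, $\bq^{\bdelta}=\bq^{\bd}=1$ gives $q_\infty=1$.
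\end{proof}

\subsection{The variety of irreducible solutions}\label{ss-variety}

For the rest of the article, $(\bq,\bd)$ is a pair of type $\Aff$ or $\Affinf$, and $n=d_\star=mw$. Note that $p(\bd)=1$ in the first case and $p(\bd)=m$ in the second, while $l<m$ in both.

The pair comes from a tuple $\mathcal{C}$ of conjugacy classes. Indeed, choose numbers $\xi_{j,i}$ giving $\bq$ as in \eqref{eq-data}. The $d^{\ast}_{j,i}$ are positive and nonincreasing in $i$. So we may define $C_j$ by taking its Jordan type at an eigenvalue $\xi$ to be the conjugate of the partition $(d^{\ast}_{j,i})_{i:\,\xi_{j,i}=\xi}$.

The group $\mathrm{PGL}_n$ acts freely by conjugation on the irreducible tuples in $\GL_n^k$ with product $\Id$. Let $\mathcal{M}$ be the quotient variety, and let $\mathcal{M}(\mathcal{C})\subset\mathcal{M}$ be the locally closed subvariety defined by $A_j\in C_j$.

\begin{Lem}\label{Lem-lower}
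If $(\bq,\bd)$ is realisable, then $\mathcal{M}(\mathcal{C})$ is nonempty and has dimension at least $2p(\bd)$.
\end{Lem}

\begin{proof}
It is nonempty by Theorem \ref{Thm-CBS} (i). The centraliser of an element of $C_j$ has dimension $\sum_i(d^{\ast}_{j,i})^2$, so \eqref{eq-star} gives
$$
\sum_j\dim C_j=2n^2-(\bd,\bd)=2(n^2-1)+2p(\bd).
$$
Since $\bq^{\bd}=1$, multiplication maps $\prod_jC_j$ to $\mathrm{SL}_n$. Hence every component of the fibre over $\Id$ has dimension at least $n^2-1+2p(\bd)$. The irreducible solutions are open in this fibre, and $\dim\mathrm{PGL}_n=n^2-1$.
\end{proof}

\subsection{Atiyah's classification}\label{ss-Atiyah}

Let $G\subset\CC^{\ast}$ be the group of $w$-th roots of unity. Choose a lattice $\Gamma\subset\CC$ preserved by $G$, and let $X=\CC/\Gamma$, with origin $o$. The canonical bundle $\Omega$ of $X$ is trivialised by $dz$. Let $S$ be the finite set of points $x\in X$ with nontrivial stabiliser $G_x$.

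\begin{Thm}[{\cite{At}; see also \cite[Appendix A]{Tu}}]\label{Thm-At}
Let $\mu$ be a rational number with denominator $l$ in lowest terms.
\begin{itemize}
\item[(i)] Stable bundles of slope $\mu$ on $X$ have rank $l$. The determinant is a bijection from their isomorphism classes to those of line bundles of degree $l\mu$.
\item[(ii)] Every indecomposable bundle of slope $\mu$ is isomorphic to $V\otimes I_r$ for some stable $V$ of slope $\mu$ and some $r\ge1$. Here $I_r$ is a fixed bundle of rank $r$, an iterated extension of copies of $\mathcal{O}_X$.
\end{itemize}
\end{Thm}

Call a stable bundle $V$ \emph{special} if $g^{\ast}V\cong V$ for some $g\ne1$ in $G$. There is a unique point $x$ with $\det V\cong\mathcal{O}_X((\deg V-1)[o]+[x])$, and $g^{\ast}V\cong V$ forces $gx=x$. So, among the infinitely many stable bundles of a given slope, only finitely many are special.

\subsection{Passage to the elliptic curve}\label{ss-steps}

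It is classical that $X/G\cong\mathbb{P}^1$, and that $S$ consists of $k$ orbits $S_1=\{o\},S_2,\ldots,S_k$ with $|G_x|=w_j$ for $x\in S_j$. Thus $(X\setminus S)/G$ is a sphere with $k$ punctures. Fix positive loops around the punctures which generate the fundamental group and have product $1$.

Monodromy then identifies $G$-equivariant flat bundles on $X\setminus S$, up to isomorphism, with $k$-tuples of matrices with product $\Id$, up to conjugacy. A tuple is irreducible if and only if the flat bundle has no nonzero proper $G$-stable flat subbundle. In that case we call the connection \emph{irreducible}.

Write $\xi_{j,i}=\exp(-2\pi\sqrt{-1}\,\lambda_{j,i})$ with $0\le\operatorname{Re}\lambda_{j,i}<1$. For $x\in S_j$, let
$$
\rho_x=\sum_{g\in G_x}\rho_{x,g}\,g^{-1}\in\CC[G_x]
$$
be the element that acts by the scalar $w_j\lambda_{j,i}-i$ in the character $g\mapsto g^i$, for $0\le i<w_j$. The coefficient $\rho_{x,1}$ is the average of these scalars. Using $|S_j|=w/w_j$ and $\sum_j(1-1/w_j)=2$, we find
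$$
\mu:=-\sum_{x\in S}\rho_{x,1}=w-\sum_{j=1}^k\frac{w}{w_j}\sum_{i=0}^{w_j-1}\lambda_{j,i}.
$$
By \eqref{eq-star}, $\exp(2\pi\sqrt{-1}\,\mu)=\bq^{\bdelta}$. Therefore $\mu$ is rational with denominator $l$.

\begin{Defn}
An \emph{admissible connection} is a $G$-equivariant bundle $E$ of rank $n$ on $X$, together with a $G$-invariant connection $\nabla:E\to E\otimes\Omega(S)$, subject to two conditions.
\begin{itemize}
\item[(a)] For $x\in S$, the fibre $E_x$ is a multiple of the regular representation of $G_x$.
\item[(b)] The residues are
\begin{equation}\label{eq-res}
\Res_x\nabla=\rho_x\quad(x\in S\setminus\{o\}),\qquad\Res_o\nabla=\rho_o+N,
\end{equation}
where $N=0$ in type $\Aff$, and $N$ is nilpotent of rank one in type $\Affinf$.
\end{itemize}
\end{Defn}

The bundle of an admissible connection has slope $\mu$, because
$$
\deg E=-\sum_{x\in S}\tr\Res_x\nabla=-n\sum_{x\in S}\rho_{x,1}.
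$$

\begin{Prop}\label{Prop-ext}
Every solution for $\mathcal{C}$ is the monodromy of an admissible connection.
\end{Prop}

\begin{Prop}\label{Prop-van}
Let $(E,\nabla)$ be an irreducible admissible connection, and let $V$ be a stable bundle of slope $\mu$ which is not special. Then $\Hom(V,E)=0$.
\end{Prop}

\begin{Prop}\label{Prop-count}
Fix an equivariant bundle $E$. The monodromies of the irreducible admissible connections on $E$ lie in a countable union of images of holomorphic maps $T\to\mathcal{M}$, where each $T$ is a complex manifold of dimension at most $2p(\bd)-1$.
\end{Prop}

\subsection{The proof of Theorem \ref{ThmA}}\label{ss-proof}

Suppose that the theorem is false. By Proposition \ref{Prop-red}, we may take the pair $(\bq,\bd)$ of \S\ref{ss-variety} to be realisable.

We claim that, up to isomorphism, only finitely many equivariant bundles $E$ carry an irreducible admissible connection. Choose a stable bundle $V$ of slope $\mu$ which is not special. By Riemann--Roch, a direct summand of $E$ of slope greater than $\mu$ would receive a nonzero map from $V$, contrary to Proposition \ref{Prop-van}. As $E$ has slope $\mu$, all its indecomposable summands therefore have slope $\mu$. By Theorem \ref{Thm-At}, each is of the form $V'\otimes I_r$. Such a summand contains $V'$, so $V'$ is special by Proposition \ref{Prop-van}. This leaves finitely many possibilities for the underlying bundle of $E$.

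As an equivariant bundle, $E$ is a direct summand of the induced bundle $\bigoplus_{g\in G}g^{\ast}E$, which depends only on the underlying bundle. The claim now follows from the Krull--Schmidt theorem.

By the claim and Propositions \ref{Prop-ext} and \ref{Prop-count}, $\mathcal{M}(\mathcal{C})$ is covered by countably many holomorphic images of manifolds of dimension at most $2p(\bd)-1$. Its Hausdorff dimension is then at most $4p(\bd)-2$. By Lemma \ref{Lem-lower}, it is at least $4p(\bd)$. This contradiction proves the theorem.\qed

\section{The steps on the elliptic curve}\label{sec-steps}

\subsection{Extension across the punctures}

\begin{proof}[Proof of Proposition \ref{Prop-ext}]
We have to extend the flat bundle of a solution $(A_j)_j$ across $S$. It suffices to extend it $G_x$-equivariantly across one point $x$ of each orbit $S_j$, and then to translate by $G$.

Put $U_i=\im\prod_{i'<i}(A_j-\xi_{j,i'})$ for $0\le i<w_j$, and put $U_{w_j}=0$. This is an $A_j$-stable flag in $\CC^n$, and each $U_i/U_{i+1}$ has dimension $n/w_j$. The operator $A_j-\xi_{j,i}$ vanishes on $U_i/U_{i+1}$, with one exception. In type $\Affinf$, for $(j,i)=(1,w-1)$, it has rank $d_\infty=1$, and its square is zero because $\xi_{1,w}=\xi_{1,w-1}$.

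Let $B$ be the matrix with eigenvalues $\lambda_{j,i}$ such that $\exp(-2\pi\sqrt{-1}\,B)=A_j$. It is a polynomial in $A_j$, so it preserves the flag. The operator $B-\lambda_{j,i}$ vanishes on $U_i/U_{i+1}$, except that it is nilpotent of rank one in the exceptional case.

Let $z$ be the linear coordinate centred at $x$, so that $y=z^{w_j}$ is a coordinate on $X/G$. On a punctured disc in $X/G$, our flat bundle is the trivial bundle with connection $d+B\,dy/y$. Its pullback has connection $\nabla=d+w_jB\,dz/z$, and the constant sections are $G_x$-invariant.

Choose a basis of $\CC^n$ adapted to the flag. Extend the bundle across $x$ by taking as a frame the sections $z^{-i}u$, where $u$ is a basis vector in $U_i\setminus U_{i+1}$. Since $g\in G_x$ multiplies $z^{-i}u$ by $g^i$, the fibre $E_x$ is $\bigoplus_iU_i/U_{i+1}$, with $G_x$ acting on the $i$-th summand by $g\mapsto g^i$. This gives (a). Moreover,
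$$
\nabla(z^{-i}u)=z^{-i}(w_jB-i)u\,\frac{dz}{z},
$$
and for $u'\in U_{i+1}$ the section $z^{-i}u'$ of $E$ vanishes at $x$. So $\nabla$ has a logarithmic pole. Its residue is block diagonal, and the $i$-th block is the map induced by $w_jB-i$ on $U_i/U_{i+1}$. This gives (b).
\end{proof}

\subsection{The Dunkl operator}

We state the key lemma for arbitrary $\rho_x$ and $N$, so that it also applies to dual connections.

\begin{Lem}\label{Lem-Dunkl}
Let $E$ be an equivariant bundle with an irreducible invariant connection $\nabla:E\to E\otimes\Omega(S)$. Suppose that \eqref{eq-res} holds for some elements $\rho_x=\sum_g\rho_{x,g}\,g^{-1}\in\CC[G_x]$ and some $N\in\End(E_o)$. Let $V$ be a stable bundle of slope $-\sum_x\rho_{x,1}$ which is not special, and assume that
$$
w\cdot\rk V<\rk E,\qquad\Hom(V,E)\ne0.
$$
Then there are $f\in\Hom(V,E)$ and $\varphi\in\Hom(V,E\otimes\Omega(o))$ such that $\Res_o\varphi=Nf(o)\ne0$.
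\end{Lem}

\begin{proof}
We first make two auxiliary choices.

The first is a connection $\nabla^V:V\to V\otimes\Omega(S)$ with scalar residue $\rho_{x,1}$ at each $x\in S$. Such connections exist locally, and the obstruction to finding a global one lies in $H^1(V^\vee\otimes V\otimes\Omega)$. The trace map from this space to $H^1(\Omega)$ is an isomorphism, as it is Serre dual to $\CC\to\End(V)$ and $V$ is stable. It sends our obstruction to the corresponding obstruction for $\det V$. Up to a nonzero factor, the latter is $\deg V+\rk V\cdot\sum_x\rho_{x,1}$, which is zero. So $\nabla^V$ exists.

The second is, for each $g\ne1$ in $G$ with fixed locus $X^g$, a map
$$
\theta_g:V\longrightarrow g^{\ast}V\otimes\Omega(X^g)\quad\text{with}\quad\Res_x\theta_g=\rho_{x,g}\Id\quad(x\in X^g).
$$
The condition makes sense because $(g^{\ast}V)_x=V_{gx}=V_x$. Such a map exists because the obstruction to prescribing residues lies in $H^1(V^\vee\otimes g^{\ast}V\otimes\Omega)=\Hom(g^{\ast}V,V)^\vee$. This space is zero, since $V$ and $g^{\ast}V$ are nonisomorphic stable bundles of the same slope.

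For $f\in\Hom(V,E)$ and $g\in G$, define $f^g:g^{\ast}V\to E$ on fibres by
$$
f^g(x)=g^{-1}\circ f(gx):V_{gx}\longrightarrow E_{gx}\longrightarrow E_x.
$$
The Dunkl operator is
$$
Df=\nabla\circ f-f\circ\nabla^V-\sum_{g\ne1}f^g\circ\theta_g.
$$
By the Leibniz rule, $Df$ is an $\mathcal{O}_X$-linear map $V\to E\otimes\Omega(S)$, and it depends linearly on $f$. Its residue at $x\in S$ is
$$
\Bigl(\Res_x\nabla-\rho_{x,1}-\sum_{g\in G_x\setminus\{1\}}\rho_{x,g}\,g^{-1}\Bigr)f(x)=(\Res_x\nabla-\rho_x)f(x).
$$
Thus $Df$ is holomorphic away from $o$, and $\Res_oDf=Nf(o)$. We take $\varphi=Df$, and it remains to find $f$ with $Nf(o)\ne0$.

Suppose that there is none. Then $f\mapsto Df/dz$ is an endomorphism of the nonzero finite-dimensional space $\Hom(V,E)$. Let $f$ be an eigenvector, with eigenvalue $t$, and put
$$
F=\sum_{g\in G}\im f^g\subset E.
$$
This coherent subsheaf is the sum of the $G$-translates of $\im f$. So it is $G$-stable, and $0<\rk F\le w\cdot\rk V<\rk E$. For a local section $\sigma$ of $V$ on $X\setminus S$, the equation $Df=tf\,dz$ reads
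$$
\nabla(f\sigma)=f(\nabla^V\sigma)+\sum_{g\ne1}f^g(\theta_g\sigma)+tf\sigma\,dz,
$$
and the right-hand side lies in $F\otimes\Omega$. As $\nabla$ is $G$-invariant, it follows that $\nabla F\subset F\otimes\Omega$ on $X\setminus S$. A coherent subsheaf preserved by a holomorphic connection is a flat subbundle. This contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-van}]
Suppose that $\Hom(V,E)\ne0$. We have $w\cdot\rk V=wl<wm=\rk E$, so Lemma \ref{Lem-Dunkl} provides $f$ and $\varphi$ with $\Res_o\varphi=Nf(o)\ne0$. In type $\Aff$ this is already a contradiction, since $N=0$.

In type $\Affinf$, the bundle $V$ has rank $l=1$. Since $V^\vee\otimes E$ has degree zero, Serre duality and Riemann--Roch give
$$
\dim\Hom(V^\vee,E^\vee)=h^1(V^\vee\otimes E)=h^0(V^\vee\otimes E)>0.
$$
The dual connection on $E^\vee$ is irreducible. Its residues have the form \eqref{eq-res}, with $-\sum_g\rho_{x,g}\,g$ in place of $\rho_x$ and the transpose of $-N$ in place of $N$. The bundle $V^\vee$ has slope $-\mu$ and is not special. So Lemma \ref{Lem-Dunkl} applies to $E^\vee$ and $V^\vee$. After transposing, it provides $f':E\to V$ with $f'(o)N\ne0$.

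As $N$ has rank one, the relations $Nf(o)\ne0$ and $f'(o)N\ne0$ imply $f'(o)Nf(o)\ne0$. But $V$ is a line bundle, so $f'\circ\varphi$ is a meromorphic $1$-form on $X$. Its only pole is at $o$, where the residue is $f'(o)Nf(o)$. This contradicts the residue theorem.
\end{proof}

\subsection{Connections on a fixed bundle}

\begin{proof}[Proof of Proposition \ref{Prop-count}]
The admissible connections on $E$ form a locally closed subvariety $Y$ of the finite-dimensional affine space of connections $E\to E\otimes\Omega(S)$. We may assume that $Y$ is nonempty. Put $h=\dim H^0(E^\vee\otimes E)^G$. We bound $\dim Y$ using the map $\nabla\mapsto N$.

In type $\Aff$, the image of this map is a point. In type $\Affinf$, the operator $N$ commutes with $G$, because $\nabla$ is invariant. Having rank one, it is supported on a single isotypic component of $E_o$. These components have dimension $m$, and the nilpotent $m\times m$ matrices of rank one form a variety of dimension $2m-2$. In both types, then, the image has dimension at most $2p(\bd)-2$.

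Each nonempty fibre is an affine space under $H^0(E^\vee\otimes E\otimes\Omega)^G$, which is Serre dual to $H^1(E^\vee\otimes E)^G$. We claim that this space has dimension $h$. It suffices to show that every $g\in G$ has the same trace on $H^0(E^\vee\otimes E)$ as on $H^1(E^\vee\otimes E)$. For $g=1$, this is Riemann--Roch. For $g\ne1$, it follows from the holomorphic Lefschetz formula, because by (a) the trace of $g$ on $E_x^\vee\otimes E_x$ is zero at every fixed point $x$. Therefore
$$
\dim Y\le h+2p(\bd)-2.
$$

Let $H$ be the group of equivariant automorphisms of $E$ modulo scalars. It has dimension $h-1$ and acts on $Y$. The irreducible connections form an open subset $Y'\subset Y$ in the classical topology, and $H$ acts freely on $Y'$ by Schur's lemma. The monodromy map $Y'\to\mathcal{M}$ is holomorphic and constant on $H$-orbits.

By taking successive singular loci, partition $Y$ into finitely many smooth $H$-stable strata. Through each point of $Y'$, choose a small submanifold $T\subset Y'$ of its stratum whose tangent space is complementary to that of the orbit. Then
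$$
\dim T\le\dim Y-(h-1)\le2p(\bd)-1,
$$
and $H\cdot T$ is a neighbourhood of the point in its stratum. Countably many of the sets $H\cdot T$ cover $Y'$, and each has the same image in $\mathcal{M}$ as $T$.
\end{proof}

\end{document}
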